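# The singular Onofri inequality and its critical points from the isoperimetric inequality alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borgia, Cingolani, Fiñana and Mancini proved that the singular $N$-dimensional Euclidean Onofri functional is conformally invariant, and found all its minimizers and critical points. We give a short proof of their theorem, including the underlying inequality. Beyond basic real analysis and Sobolev calculus, it uses only the coarea formula and the Euclidean isoperimetric inequality, without its equality case.

## 1. The theorem

Fix an integer $N\ge2$ and $s\in[0,N)$. Put $\omega=|\mathbb S^{N-1}|$, $N'=\frac N{N-1}$, $q=\frac{N-s}{N-1}$, and

$$\Lambda=N^Nq^{N-1}\omega,\qquad g(x)=\ln\frac{N-s}{\omega}-N\ln(1+|x|^q),\qquad dm=\frac{dx}{|x|^{s}},\qquad d\mu=e^g\,dm .$$

We write $\Lambda_0,g_0$ for $\Lambda,g$ when $s=0$. For $X,Y\in\mathbb R^N$ let

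$$A(X)=|X|^{N-2}X,\qquad R(X,Y)=|X+Y|^N-|X|^N-NA(X)\cdot Y .$$

Let $W\subset W^{1,N}_{\rm loc}(\mathbb R^N)$ be the space of functions with

$$\|u\|=\int|u|\,d\mu+\|\nabla u\|_{L^N}+\Big(\int|\nabla g|^{N-2}|\nabla u|^2dx\Big)^{1/2}<\infty .$$

The Onofri functional is

$$I(u)=Q(u)-\ln\int e^u\,d\mu,\qquad Q(u)=\frac1\Lambda\int R(\nabla g,\nabla u)\,dx+\int u\,d\mu .$$

Let $\mathcal G$ be the group of maps $Tx=\tau(x-x_0)$ with $\tau>0$ and $x_0\in\mathbb R^N$, where $x_0=0$ if $s>0$. Set

$$h_T=g\circ T-g+(N-s)\ln\tau,\qquad u_T=u\circ T+h_T .$$

We call $u\in W$ *critical* if $\frac{d}{d\varepsilon}I(u+\varepsilon\varphi)|_{\varepsilon=0}=0$ for all $\varphi\in C_c^\infty(\mathbb R^N)$. This includes every critical point in the Fréchet sense.

**Theorem.**

1. *$C_c^\infty(\mathbb R^N)$ is dense in $W$, and $0\le I<\infty$ on $W$.*
2. *If $T\in\mathcal G$ and $u\in W$, then $h_T,u_T\in W$ and $I(u_T)=I(u)$. In particular, $I(h_T)=0=\min_W I$.*
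3. *The critical points of $I$ are exactly the functions $h_T+c$ with $T\in\mathcal G$ and $c\in\mathbb R$.*

Parts 2 and 3 are the main result, Theorem 1.3, of [BCFM]. Part 1 is their Theorem 1.1. We prove it too, since the minimality in part 2 rests on it.

### Previous proofs

The inequality $I\ge0$ on $C_c^\infty$ is due to Del Pino and Dolbeault [DD] for $s=0$, extending Onofri's inequality, and to Lam and Lu [LL] for general $s$. It was extended to $W$ in [BCM] for $s=0$ and in [BCFM] in general.

In [BCFM], part 2 is proved by asymptotic evaluation of boundary integrals. Part 3 is deduced from the classification of finite-mass solutions of $-\Delta_Nw=|x|^{-s}e^w$. Two approaches to that classification cover all dimensions.

* Ciraolo, Esposito and Li [CEL] use a $P$-function. This requires second-order regularity, a Bochner-type identity and asymptotics at infinity.
* Esposito [E] for $s=0$, and Xue and Zhu [XZ] for $s>0$, use regularity theory, a Pohozaev identity and an isoperimetric argument. The paper [XZ] builds on Lu, Shen, Xue and Zhu [LSXZ], who treat solutions that are bounded above and have at most the critical mass.

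A critical point of $I$ automatically has the critical mass, so the Pohozaev step can be skipped. This gives the shortest route to part 3 that I can assemble from the literature. It still needs $L^\infty$ and $C^{1,\alpha}$ estimates, a weighted isoperimetric inequality with its equality case, and the classification of radial solutions.

### What is new

The contribution is the proof, which uses none of the results just listed.

* Rigidity comes from one Hölder inequality on $\mathbb R^N$, valid for Sobolev functions. No elliptic regularity is needed.
* Symmetry comes from the fact that a $1$-Lipschitz function equimeasurable with $|x|$ is a translate of $|x|$. We need neither the characterization of isoperimetric sets nor a separate proof that level sets are concentric.
* The hypothesis of the rigidity statement is an inequality. It therefore survives the change of variables that removes the weight, although the equation does not.
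* The Onofri inequality follows from one monotone quantity. Invariance then follows from the group law, without computing any integral of $h_T$.

Several ideas are borrowed. The level-set strategy goes back to Lions [Li], Ding's lemma in [CL], Kesavan and Pacella [KP], and Chanillo and Kiessling [CK]; see also [Se, E]. Differentiating level-set integrals as in Proposition 2 is Talenti's technique [Ta]. Sharp local inequalities like Proposition 2, and their use to prove Onofri's inequality, appear in [CC, LZ1, LZ2, BCM], and I claim no novelty for its statement. The change of variables in Section 3 is the one used in [LL].

## 2. Two unweighted propositions

Let $\gamma=(N^{N-1}\omega)^{1/N}$, so that $\Lambda_0/N=(N')^{N-1}\gamma^N$. The isoperimetric inequality says that $\operatorname{Per}(E)\ge\gamma|E|^{1/N'}$ whenever $|E|<\infty$ [Ma, Theorem 14.1].

For $w\in W^{1,N}_{\rm loc}(\mathbb R^N)$ put $V(t)=|\{w>t\}|$. The coarea formula [AFP, Theorem 3.40] then gives

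$$\int\phi(w)|\nabla w|\,dx=\int\phi(t)\operatorname{Per}(\{w>t\})\,dt\ \ge\ \gamma\int\phi(t)V(t)^{1/N'}dt \tag{1}$$

for every Borel function $\phi\ge0$ that vanishes where $V=\infty$.

**Proposition 1 (rigidity).** *Let $w\in W^{1,N}_{\rm loc}(\mathbb R^N)$ satisfy $\int e^w dx=1$, and put $M(t)=\int_{\{w>t\}}e^wdx$. Suppose that*

$$\int_{\{\alpha<w<\beta\}}|\nabla w|^Ndx\le\frac{\Lambda_0}N\int_\alpha^\beta M(t)\,dt\qquad\text{for all real }\alpha<\beta. \tag{2}$$

*Then equality holds in (2), and $w(x)=g_0(\lambda(x-x_0))+N\ln\lambda$ for some $\lambda>0$ and $x_0\in\mathbb R^N$.*

*Proof.* Let $t_*=\operatorname{ess\,sup}w\le\infty$ and $J=(-\infty,t_*)$. On $J$, the functions $V$ and $M$ are positive and $e^tV\le M\le1$. By Fubini's theorem, $\int_Je^tV\,dt=1$.

**Step 1: one chain of inequalities.** Under the probability measure $e^wdx$, the function $w$ has the same distribution as $w^*(\sigma)=\inf\{t:M(t)\le\sigma\}$ has on $(0,1)$. We have $M(w^*(\sigma))\le\sigma$, strictly when $\sigma$ lies inside a jump of $M$. Hence

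$$\int M(w)^{\frac1{N-1}}e^wdx\le\int_0^1\sigma^{\frac1{N-1}}d\sigma=\frac1{N'}, \tag{3}$$

and equality forces every level set $\{w=t\}$ to be null.

Hypothesis (2) compares two measures on open intervals, hence on all Borel sets. So for Borel $\phi\ge0$,

$$\int\phi(w)|\nabla w|^Ndx\le\frac{\Lambda_0}N\int\phi\,M\,dt. \tag{4}$$

Apply (1) with $\phi=e^tV^{1/N}$, then Hölder's inequality, then (3) and (4) with $\phi=\mathbf 1_J\,e^tV/M$. With the $x$-integrals taken over $\{w<t_*\}$, we obtain

$$\begin{aligned}
\gamma=\gamma\int_Je^tV\,dt&\le\int V(w)^{1/N}|\nabla w|\,e^wdx\\
&\le\Big(\int\frac{V(w)}{M(w)}|\nabla w|^Ne^wdx\Big)^{1/N}\Big(\int M(w)^{\frac1{N-1}}e^wdx\Big)^{1/N'}\\
&\le\Big(\frac{\Lambda_0}N\Big)^{1/N}\Big(\frac1{N'}\Big)^{1/N'}=\gamma .
\end{aligned}$$

So equality holds throughout. This has three consequences.

* All level sets are null. Thus $V$ and $M$ are continuous and tend to $0$ as $t\uparrow t_*$, and $w<t_*$ a.e.
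* Equality holds in (1) and (4) for every $\phi$, because each holds with finite equal sides for one $\phi$ that is positive on $J$. In particular, equality holds in (2).
* The two integrands in Hölder's inequality are proportional, with ratio $N'\Lambda_0/N=(\gamma N')^N$.

With $\xi=M^{1/(N-1)}$, the last statement reads

$$|\nabla w|=\theta(w)\ \text{ a.e.},\qquad \theta:=\gamma N'\,\xi\,V^{-1/N}. \tag{5}$$

For $\alpha<\beta<t_*$, equality in (1) with $\phi=\mathbf 1_{(\alpha,\beta]}/\theta$ gives $V(\alpha)-V(\beta)=\gamma\int_\alpha^\beta V^{1/N'}\theta^{-1}dt$. So $V\in C^1(J)$ and

$$-V'=\frac{\gamma V^{1/N'}}{\theta}=\frac{V}{N'\xi}. \tag{6}$$

**Step 2: symmetry.** Define $r(t)$ by $|B_{r(t)}|=V(t)$. Then $V'=\gamma V^{1/N'}r'$, so $r'=-1/\theta$ by (6), and $r$ is a decreasing $C^1$ bijection from $J$ onto $(0,\infty)$.

Let $f=r\circ w$. By (5) and the chain rule, each truncation $\min\{\max\{f,1/j\},j\}$ has gradient of length at most $1$. Hence $f$ has a nonnegative $1$-Lipschitz representative. By construction,

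$$|\{f<\rho\}|=|B_\rho|\qquad\text{for all }\rho>0 .$$

In particular $\inf f=0$. The set $\{f<1\}$ is bounded, because each of its points is the centre of a unit ball contained in $\{f<2\}$, which has finite measure. So $f(x_0)=0$ for some $x_0$, and $f(x)\le|x-x_0|$.

Thus $B_\rho(x_0)\subset\{f<\rho\}$ for every $\rho$. These two sets have the same measure, so $f(x)=|x-x_0|$. That is,

$$V(w(x))=\frac\omega N|x-x_0|^N\quad\text{a.e.} \tag{7}$$

**Step 3: the profile.** Since $M'=e^tV'$, equation (6) gives

$$(\xi^N)'=N'\xi M'=-e^tV=(M-e^tV)' .$$

Both $\xi^N$ and $M-e^tV$ tend to $0$ as $t\uparrow t_*$, so they are equal. Therefore $e^tV=\xi^{N-1}(1-\xi)$, and $(\xi^N)'=-e^tV$ becomes $N\xi'=\xi-1$.

As $\xi\to0$ at $t_*$, it follows that $t_*<\infty$ and $1-\xi=e^{(t-t_*)/N}$. Then $e^{t_*}V=(\xi/(1-\xi))^{N-1}$, or equivalently

$$t=t_*-N\ln\Big(1+\big(e^{t_*}V(t)\big)^{\frac1{N-1}}\Big).$$

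Put $t=w(x)$ and use (7). This is the stated formula, with $\lambda^N=e^{t_*}\omega/N$. ∎

For $z\ge0$ define

$$\Psi(z)=\int_0^z\frac{\zeta^{N-1}}{(1+\zeta)^N}\,d\zeta=\ln(1+z)-\sum_{k=1}^{N-1}\frac1k\Big(\frac z{1+z}\Big)^k. \tag{8}$$

**Proposition 2 (local inequality).** *Let $v\in W^{1,N}(\mathbb R^N)$ be bounded, nonnegative, and zero outside a ball $B$. Then*

$$\frac1{\Lambda_0}\int|\nabla v|^Ndx\ge\Psi\Big(\frac1{|B|}\int_B(e^v-1)\,dx\Big).$$

*Proof.* We may assume $t_*=\operatorname{ess\,sup}v>0$. For $0\le t<t_*$ let $V(t)=|\{v>t\}|$, $E(t)=\Lambda_0^{-1}\int_{\{v>t\}}|\nabla v|^Ndx$, and

$$z(t)=\frac1{V(t)}\int_{\{v>t\}}(e^{v-t}-1)\,dx=\frac1{V(t)}\int_t^{t_*}e^{\sigma-t}V(\sigma)\,d\sigma .$$

We show that $D=E-\Psi(z)$ is nonincreasing.

Apply (1) to $v$ with $\phi=\mathbf 1_{(t,t+\varepsilon]}$, use Hölder's inequality, divide by $\varepsilon$ and let $\varepsilon\to0$. For a.e. $t$ this gives

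$$\gamma^NV^{N-1}\le\Lambda_0(-E')(-V')^{N-1}.$$

In particular $\kappa=-V'/V>0$ a.e. Also $z'=\kappa z-(1+z)$ a.e. With $\xi=z/(1+z)$ we get

$$-\frac d{dt}\Psi(z)=\xi^{N-1}-\kappa\xi^N\le\max_{p\ge0}\,(p^{N-1}-\kappa p^N)=\frac{(N'\kappa)^{1-N}}N\le-E' .$$

So $D'\le0$ a.e.

On any interval $[0,t_1]$ with $t_1<t_*$, the function $\ln z$ is a Lipschitz function plus the nondecreasing function $-\ln V$. Moreover, $\Psi\circ\exp$ is increasing and $1$-Lipschitz. Hence $D(t)-Ct$ is nonincreasing there for some $C$, and so $D(\beta)-D(\alpha)\le\int_\alpha^\beta D'\le0$ for $0\le\alpha<\beta\le t_1$.

Thus $D(0)\ge D(t)\ge-\Psi(e^{t_*-t}-1)$, which tends to $0$ as $t\uparrow t_*$. So $E(0)\ge\Psi(z(0))$, and the claim follows because $V(0)\le|B|$. ∎

## 3. Removing the weight

Let $a=1-s/N\in(0,1]$. Put $y=|x|^{a-1}x$ and $\hat w(y)=w(x)$. The map $x\mapsto y$ stretches the radial direction by $a|x|^{a-1}$ and the tangential directions by $|x|^{a-1}$. Therefore

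$$dy=a\,dm,\qquad \hat g=g_0+\ln a,\qquad \Lambda=a^{N-1}\Lambda_0,$$

and

$$\frac{|\nabla w|^N}{\Lambda}\,dx=\frac{\big(|\partial_r\hat w|^2+a^{-2}|\nabla_{\rm tan}\hat w|^2\big)^{N/2}}{\Lambda_0}\,dy\ \ge\ \frac{|\nabla\hat w|^N}{\Lambda_0}\,dy. \tag{9}$$

If $w\in W^{1,N}_{\rm loc}(\mathbb R^N)\cap L^1_{\rm loc}(m)$, then $\hat w\in W^{1,N}_{\rm loc}(\mathbb R^N)$. This is clear away from the origin. Near the origin we have $\hat w\in L^1$ and $\nabla\hat w\in L^N$, and almost every line parallel to an axis misses the origin. So the characterization of Sobolev functions by absolute continuity on lines applies.

## 4. Proof of the theorem

Direct computation gives

$$\nabla g=-Nq\,\frac{|x|^q}{1+|x|^q}\,\frac x{|x|^2},\qquad \mu(B_r)=\Big(\frac{r^q}{1+r^q}\Big)^{N-1},\qquad\frac1\Lambda\int_{B_r}|\nabla g|^Ndx=\Psi(r^q). \tag{10}$$

In particular, $\mu$ is a probability measure, $\nabla g\in L^N_{\rm loc}$, and $|\nabla g|\le Nq/|x|$. Also $\frac N\Lambda A(\nabla g)=-\mu(B_{|x|})\frac{x}{\omega|x|^N}$. Integration by parts along rays therefore yields

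$$\frac N\Lambda\int A(\nabla g)\cdot\nabla\varphi\,dx=\int\varphi\,d\mu\qquad(\varphi\in C_c^\infty). \tag{11}$$

The mean value theorem gives $|A(X+Y)-A(X)|\le C(|X|^{N-2}+|Y|^{N-2})|Y|$. By Hölder's inequality,

$$\int|A(\nabla g+\nabla u)-A(\nabla g)|\,|\nabla v|\,dx\le C\big(\|u\|+\|u\|^{N-1}\big)\|v\|\qquad(u,v\in W). \tag{12}$$

Since $R(X,0)=0$ and $\nabla_YR(X,Y)=N(A(X+Y)-A(X))$, these bounds show that $Q$ is finite and continuous on $W$. They also allow its directional derivatives to be taken under the integral sign.

### Part 1: density and the inequality

Truncations of $u\in W$ converge to $u$ in $W$ by dominated convergence, so we may assume that $u$ is bounded. The cutoffs $\eta_L=\min\{1,(2-\ln|x|/\ln L)_+\}$ satisfy

$$\int\big(|\nabla\eta_L|^N+|\nabla g|^{N-2}|\nabla\eta_L|^2\big)dx=O(1/\ln L).$$

Hence $\eta_Lu\to u$ in $W$ as $L\to\infty$, and we may also assume that $u$ has compact support. Its mollifications then converge boundedly a.e. and in $W^{1,N}$. They converge in $W$ because $\nabla g\in L^N_{\rm loc}$. This proves density.

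Now let $u\in C_c^\infty$, and write $g(r)$ for the value of $g$ on $\partial B_r$. For large $r$, the support of $u$ lies in $B_r$ and $v=u+g-g(r)\ge0$ in $B_r$. Extend $v$ by zero. By (10) and (11), and then by (9) and Proposition 2 applied to $\hat v$,

$$\Psi(r^q)+Q(u)=\frac1\Lambda\int_{B_r}|\nabla v|^Ndx\ \ge\ \Psi(z_r),\qquad 1+z_r=\frac{\int_{B_r}e^u\,d\mu}{e^{g(r)}m(B_r)} .$$

As $r\to\infty$, we have $e^{g(r)}m(B_r)=r^{q(N-1)}(1+r^q)^{-N}\sim r^{-q}$, so $z_r/r^q\to\int e^ud\mu$. By (8), $\Psi(z)-\ln z$ has a finite limit at infinity. Letting $r\to\infty$ therefore gives

$$Q(u)\ge\ln\int e^ud\mu.$$

Density, the continuity of $Q$ and Fatou's lemma extend this to all $u\in W$. ∎

### Part 2: invariance and minimizers

Fix $T\in\mathcal G$ and $u\in W$. Put $h=h_T$, $v=u\circ T$, and $b=g+h=g\circ T+(N-s)\ln\tau$. The map $T$ pushes $e^bdm$ forward to $\mu$, and it preserves integrals of expressions that are homogeneous of degree $N$ in gradients. So (11) also holds with $(b,e^bdm)$ in place of $(g,\mu)$, and

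$$\frac1\Lambda\int R(\nabla b,\nabla v)\,dx+\int v\,e^bdm=Q(u),\qquad\int e^{u_T}d\mu=\int e^ud\mu. \tag{13}$$

We first check that $h,v\in W$. The function $h$ is bounded and $\nabla h\in L^N_{\rm loc}$. By (10), both $\nabla g$ and $\nabla b$ equal $-Nq\,x/|x|^2+O(|x|^{-1-\delta})$ at infinity, where $\delta=\min\{1,q\}$. Thus $\nabla h=O(|x|^{-1-\delta})$, and $h\in W$.

By change of variables, $v\in L^1(e^bdm)$, $\nabla v\in L^N$ and $|\nabla b|^{N-2}|\nabla v|^2\in L^1$. We have $e^g\le Ce^b$ everywhere and $|\nabla g|\le2|\nabla b|$ outside a ball. Inside that ball, $|\nabla g|^{N-2}|\nabla v|^2$ is integrable by Hölder's inequality. So $v\in W$, and $u_T=h+v\in W$.

Subtracting the two versions of (11) gives

$$\frac N\Lambda\int\big(A(\nabla b)-A(\nabla g)\big)\cdot\nabla\varphi\,dx=\int\varphi\,e^bdm-\int\varphi\,d\mu. \tag{14}$$

By (12) and density, this holds for all $\varphi\in W$, in particular for $\varphi=v$. The definition of $R$ gives the pointwise identity

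$$R(\nabla g,\nabla h+\nabla v)=R(\nabla g,\nabla h)+R(\nabla b,\nabla v)+N\big(A(\nabla b)-A(\nabla g)\big)\cdot\nabla v .$$

Integrating it and using (13) and (14), we find $Q(u_T)=Q(h_T)+Q(u)$. The second identity in (13), together with $\int e^{h_T}d\mu=1$, turns this into

$$I(u_T)=I(u)+I(h_T).$$

Now choose $u=h_{T^{-1}}$. Then $u_T=0$, so $I(h_{T^{-1}})+I(h_T)=0$. Both terms are nonnegative by part 1. Hence $I(h_T)=0$, and $I(u_T)=I(u)$ for all $u\in W$. ∎

### Part 3: critical points

Adding a constant does not change $I$. So each $h_T+c$ is a minimizer and hence critical.

Conversely, let $u$ be critical. Add a constant so that $\int e^ud\mu=1$, and put $w=g+u$. By (11), criticality means that

$$\frac N\Lambda\int A(\nabla w)\cdot\nabla\varphi\,dx=\int\varphi\,e^wdm \tag{15}$$

for $\varphi\in C_c^\infty$. By mollification, this holds for all bounded, compactly supported $\varphi\in W^{1,N}$.

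Fix $\alpha<\beta$ and let $\psi=\min\{(w-\alpha)_+,\beta-\alpha\}$. Take $\varphi=\chi_L\psi$, where $\chi_L$ is smooth, $\mathbf 1_{B_L}\le\chi_L\le\mathbf 1_{B_{2L}}$ and $|\nabla\chi_L|\le C/L$. The term containing $\nabla\chi_L$ is bounded by

$$C(\beta-\alpha)\,\|\nabla w\|_{L^N(B_{2L}\setminus B_L)}^{N-1}\,\Big(L^{-N}\big|\{w>\alpha\}\cap B_{2L}\big|\Big)^{1/N}.$$

The norm is bounded in $L$, because $\nabla u\in L^N$ and $|\nabla g|\le Nq/|x|$. The last factor tends to $0$, because $s<N$ and

$$|\{w>\alpha\}\cap B_{2L}|\le(2L)^s\,m(\{w>\alpha\})\le(2L)^se^{-\alpha}.$$

Letting $L\to\infty$ in (15), we obtain

$$\frac N\Lambda\int_{\{\alpha<w<\beta\}}|\nabla w|^Ndx=\int\psi\,e^wdm=\int_\alpha^\beta\!\!\int_{\{w>t\}}e^w\,dm\,dt. \tag{16}$$

Set $\tilde w=\hat w-\ln a$, so that $e^{\tilde w}dy=e^wdm$. By (9) and (16), $\tilde w$ satisfies the hypotheses of Proposition 1. Therefore

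$$\tilde w(y)=g_0(\lambda(y-y_0))+N\ln\lambda$$

for some $\lambda>0$ and $y_0\in\mathbb R^N$, and equality holds in (2) for $\tilde w$. Comparing with (16), we see that equality holds a.e. in (9).

If $s>0$, then $a<1$, so $\nabla_{\rm tan}\tilde w=0$. Thus $\tilde w$ is radial, and its unique maximum point $y_0$ is the origin.

In either case, $Tx=\lambda^{1/a}(x-y_0)$ belongs to $\mathcal G$. Since $\hat g=g_0+\ln a$, returning to the variable $x$ gives $w=g\circ T+(N-s)\ln\lambda^{1/a}$. That is, $u=h_T$. ∎

## 5. Two by-products

Theorems 1.2 and 1.4 of [BCFM] also follow quickly.

**The singular Carleson–Chang inequality.** Let $u\in W_0^{1,N}(B_1)$. Apply (9) and Proposition 2 to $\min\{u_+,j\}$, let $j\to\infty$, and use (8). This gives

$$\frac1\Lambda\int_{B_1}|\nabla u|^Ndx-\ln\Big(\frac1{m(B_1)}\int_{B_1}e^u\,dm\Big)>-\sum_{k=1}^{N-1}\frac1k .$$

For $u(x)=g(rx)-g(r)$, the left side equals $\Psi(r^q)-\ln(1+r^q)$, which tends to the right side as $r\to\infty$. So the constant is sharp. Since $m(B_1)=\frac N{N-s}|B_1|$ and $\min I=0$, this gives the identity in [BCFM, Theorem 1.2].

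**Optimality of $1/\Lambda$.** For $\lambda>0$ let

$$I_\lambda(u)=I(u)+(1-\lambda)\Big(\ln\int e^ud\mu-\int u\,d\mu\Big).$$

If $\lambda<1$, part 1 and Jensen's inequality give $I_\lambda\ge0$, with equality exactly for constants. If $\lambda>1$, take $Tx=\tau x$. Then $h_T\le(N-s)\ln\tau+N\ln(1+|x|^q)$, and the last term is $\mu$-integrable. Hence $I_\lambda(h_T)=(\lambda-1)\int h_T\,d\mu\to-\infty$ as $\tau\to0$. This is [BCFM, Theorem 1.4].
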